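\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{TheoremIntro}{Theorem}

\newcommand\FF{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\KK{\mathbb{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\DD{\mathbb{D}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
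\newcommand\cU{\mathcal{U}}
\newcommand\LAG{\operatorname{LAG}}
\newcommand\LRS{\operatorname{LRS}}
\newcommand\End{\operatorname{End}}
\newcommand\Div{\operatorname{Div}}
\newcommand\CoNr{\operatorname{CoNr}}
\newcommand\im{\operatorname{im}}
\newcommand\rank{\operatorname{rank}}
\newcommand\codim{\operatorname{codim}}
\newcommand\ev{\bar\varepsilon}

\title{Decoding linearized Algebraic Geometry codes\\up to half the designed distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm that decodes every linearized Algebraic Geometry code up to half its designed distance, for errors and erasures. This removes both the genus penalty and the additional hypotheses of the decoder of Berardini, Caruso and Drain. The algorithm pairs the solutions of a left and a right key equation inside the division algebra. We also prove that the radius cannot be improved in general: linearized Reed--Solomon codes with blocks of even size, even of size $2\times2$, have exponentially large lists at every relative radius beyond half their minimum distance.
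\end{abstract}

\tableofcontents

\section*{Introduction}

Linearized Algebraic Geometry (LAG) codes are sum-rank metric codes, obtained by evaluating the elements of a division algebra over a function field. They were introduced by Berardini and Caruso \cite{BC}, and include Algebraic Geometry (AG) codes as well as the linearized Reed--Solomon codes of \cite{MP}. Explicit and asymptotically good families are studied in \cite{BBGM}. This paper determines how many errors can be corrected efficiently in these codes.

Let us sketch the construction; details are in Section~\ref{sec:lag}. Let $\KK$ be a function field over a field $\FF$, let $\LL/\KK$ be a cyclic extension of degree $r$ with Galois group generated by $\theta$, and let $x\in\KK^\times$ be such that
$$\DD:=\LL[T;\theta]/(T^r-x)$$
is a division algebra. A divisor $A$ of $\DD$ has a Riemann--Roch space $\Lambda_\DD(A)\subset\DD$. Evaluation at suitable rational places $P_1,\dots,P_s$ of $\KK$ sends this space to $(\FF^{r\times r})^s$, and the image is the code $\LAG_\DD(A,D)$, where $D=P_1+\dots+P_s$. The weight of a tuple of matrices is the sum of their ranks. By \cite[Theorem~2]{BC}, the minimum distance is at least the \emph{designed distance}
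$$d^*=d^*(A):=sr-\deg A.$$

Berardini, Caruso and Drain \cite[Theorem~1]{BCD} gave a polynomial time decoder of radius
$$\left\lfloor\frac{d^*-g-1}{2}\right\rfloor,$$
where $g$ is the genus of $\DD$. They assume that the $P_i$ are unramified in $\LL$, that $2g-2<\deg A<sr$, and that $\KK$ has a further rational place with only one place of $\LL$ above it. To our knowledge, no larger radius was known for general LAG codes. Half the distance had been reached in two special cases: for linearized Reed--Solomon codes \cite{MPK,HBP}, where $g=0$, and for AG codes, where $r=1$. In the latter case, the genus penalty of the basic algorithm \cite{SV} was removed by majority voting \cite{FR,Duursma} and by Ehrhard's method of adapting an auxiliary divisor \cite{Ehrhard}.

Our first result removes the penalty, together with the three assumptions.

\begin{TheoremIntro}[Theorem~\ref{thm:main}]\label{intro:main}
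Let $\LAG_\DD(A,D)$ be any linearized AG code, over any field $\FF$. There is a deterministic algorithm that corrects every error of sum-rank weight less than $d^*/2$. More generally, it corrects $\tau$ errors, $\kappa$ column erasures and $\kappa'$ row erasures whenever
$$2\tau+\kappa+\kappa'<d^*.$$
After a precomputation that does not depend on the received word, it performs $\tilde O\big(r^4(sr+g)^4\big)$ operations in $\FF$. A Las Vegas variant performs $\tilde O\big(r^3(sr+g)^3\big)$ operations on average.
\end{TheoremIntro}

In the range of \cite{BCD} one has $g<sr/2+1$, so these bounds are polynomial in $s$ and $r$. As an example, the code $C(8)$ in the appendix of \cite{BCD} has $r=8$, $s=6$ and $g=21/2$. The radius goes from $1$ to $6$ when $\deg A=34$, and from $8$ to $13$ when $\deg A=20$.

The algorithm works as follows. Let $y$ be the received word and $f\in\Lambda_\DD(A)$ the message. We solve two key equations of Welch--Berlekamp type, $b\equiv ya$ and $b'\equiv a'y$, in spaces so large that there are many solutions, most of them unrelated to $f$. We then pair the solutions by
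$$\big[(a',b'),(a,b)\big]:=a'b-b'a\in\DD.$$
Composing with a linear form $\zeta$ gives a scalar bilinear form. If its rank cannot be increased by a first order change of $\zeta$, its kernel is nonzero and consists of pairs $(a,fa)$. Such a $\zeta$ is found greedily. The genus cancels out of the dimension count, because we compare a space on one side with a space on the other side.

Several known ideas lie behind this argument. For $r=1$, Johnsen \cite{Johnsen} interpreted decoding as the search for the destabilizing subbundle of a bundle of rank two. The form $\zeta$ can be seen as an extension class defining an auxiliary bundle. It plays the role of Ehrhard's divisor, and we deform it in the spirit of Faltings' criterion for semistability \cite{Faltings}. That a multiplication without zero divisors gives matrices of full rank is familiar from $1$-generic matrices \cite{Eisenbud}. The step that increases the rank is classical \cite{Flanders,IKS}.

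For $r=1$, the Guruswami--Sudan algorithm \cite{GS} list decodes beyond half the designed distance, and one may hope for a sum-rank analogue, at least when $r$ is fixed. Our second result shows that there is none.

\begin{TheoremIntro}[Theorem~\ref{thm:lists}]\label{intro:lists}
Let $r$ be even and $0\le m<s<q$. Consider any linearized Reed--Solomon code in $(\FF_q^{r\times r})^s$ given by the Ore polynomials of degree at most $mr$, so that $d^*=r(s-m)$. Set $m':=\min(m,\lceil s/2\rceil)$.
\begin{enumerate}[(i)]
\item Some ball of radius $d^*/2$ contains at least $q^{r/2}+1$ codewords.
\item For $0\le j\le m'$, some ball of radius $d^*/2+jr/2$ contains at least $2^j\binom{m'}{j}$ codewords.
\end{enumerate}
\end{TheoremIntro}

By (i), one more error than in Theorem~\ref{intro:main} already makes the list exponential in $r$. For fixed even $r$, constant rate and $q=s^{O(1)}$, the two theorems together show that list decoding at radius $d^*/2+J$ is possible in polynomial time if and only if $J$ is bounded (Corollary~\ref{cor:dichotomy}).

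Exponential lists right above half the distance were known for some Gabidulin codes \cite{RW}, and for some linearized Reed--Solomon codes with a constant number of blocks of growing size \cite{PR}. Part (i) is a variant of these results, and we borrow from them the use of sparse Ore polynomials. For blocks of fixed size, the exponential bounds of \cite{PR} apply only beyond the Johnson radius. Positive results on list decoding, such as \cite{SYZ}, concern subcodes. We prove no lower bound for odd $r\geq3$.

\paragraph{Organisation of the paper.}
Section~\ref{sec:key} presents the decoder for an arbitrary algebra without zero divisors, using only linear algebra. Section~\ref{sec:lag} builds the spaces that it requires for linearized AG codes and proves Theorem~\ref{intro:main}. Section~\ref{sec:beyond} deals with larger radii.

\section{Two-sided key equations}\label{sec:key}

In this section, $\FF$ is a field and $\DD$ is an associative $\FF$-algebra without zero divisors. Dimensions are taken over $\FF$, and $[s]:=\{1,\dots,s\}$. We fix vector spaces $V_1,\dots,V_s$ of dimension $r$, and we consider the algebra
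$$\cH:=\End_\FF(V_1)\times\dots\times\End_\FF(V_s).$$
We also fix a finite dimensional subspace $C\subset\DD$ and a linear map $\ev=(\ev_i)_i:C\to\cH$. The code is the image of $\ev$.

\subsection{Locating systems}

\begin{Definition}
An \emph{erasure pattern} $(W,Y)$ is a choice of subspaces $W_i,Y_i\subset V_i$ for $i\in[s]$. Its numbers of \emph{column erasures} and of \emph{row erasures} are
$$\kappa:=\sum_i\codim W_i\qquad\text{and}\qquad\kappa':=\sum_i\dim Y_i.$$
For $e\in\cH$, let $\bar e_i:W_i\to V_i/Y_i$ be the map induced by $e_i$. The \emph{number of errors} in $e$ is $\sum_i\rank\bar e_i$.
\end{Definition}

The pattern is known to the receiver. When $W_i=V_i$ and $Y_i=0$ for all $i$, the number of errors is the sum-rank weight of $e$.

\begin{Definition}\label{def:system}
A \emph{locating system} for $(C,\ev)$ consists of finite dimensional subspaces $U,R,U',R',N$ of $\DD$ such that
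$$CU\subset R,\qquad U'C\subset R',\qquad U'R\subset N,\qquad R'U\subset N,$$
together with linear maps $\alpha,\beta,\alpha',\beta'$ from $U,R,U',R'$ respectively to $\cH$ such that
$$\beta(fa)=\ev(f)\,\alpha(a)\quad\text{and}\quad\beta'(a'f)=\alpha'(a')\,\ev(f)\qquad(f\in C,\ a\in U,\ a'\in U').$$
Its two \emph{capacities} are
$$\delta:=\frac{\dim U-\dim\ker\beta'}{r}\qquad\text{and}\qquad\delta':=\frac{\dim U'-\dim\ker\beta}{r}.$$
It has \emph{size at most $\nu$} if $C,U,R,U',R',N$ and $\cH$ have dimension at most $\nu$.
\end{Definition}

For algorithmic purposes, a locating system is given by the matrices of its linear maps and the structure constants of the four products above, in fixed bases.

For the rest of the section, we fix a locating system, an erasure pattern and a received word $y=\ev(f)+e$ with $f\in C$. We let $\tau$ be the number of errors in $e$, and we assume that
\begin{equation}\label{eq:hyp}
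2(\tau+\kappa)<\delta\qquad\text{and}\qquad2(\tau+\kappa')<\delta'.
\end{equation}

\subsection{The key equations}

The receiver can compute the two spaces
\begin{align*}
S&:=\big\{(a,b)\in U\times R\ \big|\ \im\alpha_i(a)\subset W_i,\ \ \im\big(\beta_i(b)-y_i\alpha_i(a)\big)\subset Y_i\quad\forall i\big\},\\
S'&:=\big\{(a',b')\in U'\times R'\ \big|\ \alpha'_i(a')_{|Y_i}=0,\ \ \big(\beta'_i(b')-\alpha'_i(a')y_i\big)_{|W_i}=0\quad\forall i\big\}.
\end{align*}
The solutions that reveal $f$ form the subspaces
$$S_f:=\{(a,b)\in S\mid b=fa\}\qquad\text{and}\qquad S'_f:=\{(a',b')\in S'\mid b'=a'f\}.$$

\begin{Lemma}\label{lem:count}
We have $\dim S_f>\dim(S'/S'_f)$ and $\dim S'_f>\dim(S/S_f)$.
\end{Lemma}
\begin{proof}
Set $Z_i:=\ker\bar e_i\subset W_i$ and $Z'_i:=Y_i+e_i(W_i)$. Then $e_i(Z_i)\subset Y_i$, and
$$\sum_i\codim Z_i=\tau+\kappa,\qquad\sum_i\dim Z'_i=\tau+\kappa'.$$
For $(a,b)\in U\times R$ and $(a',b')\in U'\times R'$, we have
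\begin{align}
\beta_i(b-fa)&=\big(\beta_i(b)-y_i\alpha_i(a)\big)+e_i\alpha_i(a),\label{eq:right}\\
\beta'_i(b'-a'f)&=\big(\beta'_i(b')-\alpha'_i(a')y_i\big)+\alpha'_i(a')e_i.\label{eq:left}
\end{align}
If $\im\alpha_i(a)\subset Z_i$ for all $i$, then $(a,fa)\in S_f$ by \eqref{eq:right}. If $\alpha'_i(a')$ vanishes on $Z'_i$ for all $i$, then $(a',a'f)\in S'_f$ by \eqref{eq:left}. Counting the linear conditions gives
$$\dim S_f\ge\dim U-r(\tau+\kappa),\qquad\dim S'_f\ge\dim U'-r(\tau+\kappa').$$

Next, $(a,b)\mapsto b-fa$ embeds $S/S_f$ in $R$, and \eqref{eq:right} shows that $\im\beta_i(b-fa)\subset Z'_i$ for $(a,b)\in S$. Likewise $(a',b')\mapsto b'-a'f$ embeds $S'/S'_f$ in $R'$, and \eqref{eq:left} shows that $\beta'_i(b'-a'f)$ vanishes on $Z_i$ for $(a',b')\in S'$. Therefore
$$\dim(S/S_f)\le\dim\ker\beta+r(\tau+\kappa'),\qquad\dim(S'/S'_f)\le\dim\ker\beta'+r(\tau+\kappa).$$
The lemma now follows from \eqref{eq:hyp}.
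\end{proof}

\subsection{Error localization}

For $\sigma=(a,b)\in S$ and $\sigma'=(a',b')\in S'$, we set
$$[\sigma',\sigma]:=a'b-b'a\in N.$$
This pairing is $\FF$-bilinear, and it vanishes on $S'_f\times S_f$. A linear form $\zeta$ on $N$ gives a bilinear form $B_\zeta(\sigma',\sigma):=\zeta([\sigma',\sigma])$ on $S'\times S$. We write $K_\zeta\subset S$ for its right kernel and $K'_\zeta\subset S'$ for its left kernel.

\begin{Proposition}\label{prop:stop}
Let $\zeta$ be any linear form on $N$.
\begin{enumerate}[(i)]
\item The spaces $K_\zeta\cap S_f$ and $K'_\zeta\cap S'_f$ are nonzero.
\item If some nonzero $\sigma'\in K'_\zeta$ satisfies $[\sigma',K_\zeta]=0$, then $K_\zeta\subset S_f$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) The form $B_\zeta$ induces a linear map from $S_f$ to the dual of $S'/S'_f$, with kernel $K_\zeta\cap S_f$. This map is not injective, by Lemma~\ref{lem:count}. The other side is symmetric.

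(ii) Write $\sigma'=(a',b')$. By (i), the space $K_\zeta$ contains a pair $(a_0,fa_0)$ with $a_0\neq0$. Pairing it with $\sigma'$ gives $(a'f-b')a_0=0$. As $\DD$ has no zero divisors, $b'=a'f$, and hence $a'\ne0$. Now every $(a,b)\in K_\zeta$ satisfies $0=a'b-b'a=a'(b-fa)$, so $b=fa$.
\end{proof}

When the hypothesis of (ii) fails, the rank of $B_\zeta$ can be increased. This is a standard fact \cite{Flanders,IKS}, which we prove in the form that we need.

\begin{Lemma}\label{lem:increase}
Let $B$ and $B_1$ be bilinear forms on $S'\times S$, and let $h$ be the rank of $B$. Assume that $B_1(\sigma',\sigma)\neq0$ for some $\sigma$ in the right kernel of $B$ and some $\sigma'$ in its left kernel. Then any $h+1$ distinct nonzero elements of $\FF$ include an element $\lambda$ such that $\rank(B+\lambda B_1)>h$. It can be found with $O\big((\dim S+\dim S')^3\big)$ operations.
\end{Lemma}
\begin{proof}
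Choose $h$ vectors in $S'$ and $h$ vectors in $S$ on which the matrix of $B$ is the identity, and append $\sigma'$ and $\sigma$ to them. On these vectors, the matrix of $B+\lambda B_1$ has the form
$$\begin{pmatrix}I_h+\lambda M&\lambda v\\ \lambda v'&\lambda c\end{pmatrix},\qquad c=B_1(\sigma',\sigma)\ne0.$$
Its determinant is $\lambda c\cdot\det\big(I_h+\lambda(M-c^{-1}vv')\big)$. The second factor is a polynomial in $\lambda$ of degree at most $h$ with constant term $1$, so it has at most $h$ roots. We obtain it from the characteristic polynomial of $M-c^{-1}vv'$, which takes $O(h^3)$ operations, and we evaluate it at the given elements.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[ht]
\caption{Decoding with a locating system}\label{algo}
\begin{algorithmic}[1]
\Require A word $y=\ev(f)+e$ and an erasure pattern satisfying \eqref{eq:hyp}.
\Ensure The message $f$.
\State Compute bases of $S$ and $S'$, and set $\zeta:=0$.
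\State Compute $K_\zeta$ and $K'_\zeta$, and pick a nonzero $\sigma'\in K'_\zeta$.\label{step:kernels}
\If{$[\sigma',\sigma]\neq0$ for some $\sigma\in K_\zeta$}\label{step:test}
\State Pick a linear form $\zeta_1$ on $N$ with $\zeta_1([\sigma',\sigma])\neq0$.
\State Find $\lambda\in\FF$ such that $\rank(B_\zeta+\lambda B_{\zeta_1})>\rank B_\zeta$.\label{step:increase}
\State Replace $\zeta$ by $\zeta+\lambda\zeta_1$ and go to line~\ref{step:kernels}.
\EndIf
\State Pick a nonzero $(a,b)\in K_\zeta$ and return the solution $f\in C$ of $fa=b$.\label{step:out}
\end{algorithmic}
\end{algorithm}

If line~\ref{step:kernels} or line~\ref{step:out} cannot be carried out, the algorithm reports a failure. This does not happen under \eqref{eq:hyp}.

\begin{Theorem}\label{thm:abstract}
Assume that the locating system has size at most $\nu$, and that $4\nu$ distinct elements of $\FF$ are given. Under \eqref{eq:hyp}, Algorithm~\ref{algo} returns $f$ after $O(\nu^4)$ operations in $\FF$. A Las Vegas variant returns $f$ after $O(\nu^3)$ operations on average.
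\end{Theorem}
\begin{proof}
Proposition~\ref{prop:stop}(i) provides $\sigma'$ at line~\ref{step:kernels}, and Lemma~\ref{lem:increase} provides $\lambda$ at line~\ref{step:increase}. The rank of $B_\zeta$ increases at each round and is at most $\dim S\le2\nu$. So there are at most $2\nu+1$ rounds. At line~\ref{step:out}, Proposition~\ref{prop:stop} gives $0\ne K_\zeta\subset S_f$. Hence $b=fa$ with $a\ne0$, and this equation determines $f$.

The matrices of $B_\zeta$, of $B_{\zeta_1}$, of $\sigma\mapsto[\sigma',\sigma]$ and of right multiplication by $a$ on $C$ are obtained from the structure constants in $O(\nu^3)$ operations. Everything else is linear algebra in dimension $O(\nu)$. Thus each line costs $O(\nu^3)$ operations.

In the Las Vegas variant, we draw the coordinates of $\zeta$ independently and uniformly among the $4\nu$ given elements. We draw again as long as the condition of line~\ref{step:test} holds, and then go to line~\ref{step:out}. The output is correct for the same reason as before. Let $h\le2\nu$ be the largest rank of a form $B_\zeta$. Some minor of order $h$ of $B_\zeta$ is a nonzero polynomial of degree $h$ in the coordinates of $\zeta$. By the Schwartz--Zippel lemma, a draw has rank $h$ with probability at least $1/2$. For such a draw, the condition of line~\ref{step:test} is false by Lemma~\ref{lem:increase}.
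\end{proof}

\section{Application to linearized Algebraic Geometry codes}\label{sec:lag}

We recall the setting of \cite{BC}, mostly with the notation of \cite{BCD}. Let $\KK$ be a function field in one variable with full constant field $\FF$, and let $\LL$, $\theta$, $x$ and the division algebra $\DD$ be as in the introduction. Thus $Tu=\theta(u)T$ for $u\in\LL$. All degrees and dimensions are taken over $\FF$, even if $\LL$ has a larger constant field.

For a place $P$ of $\KK$, let $\KK_P$ be the completion and $\cO_P$ its valuation ring. We set $\DD_P:=\KK_P\otimes_\KK\DD$ and $\LL_P:=\KK_P\otimes_\KK\LL=\prod_{Q|P}\LL_Q$, and we let $\cO_{\LL,P}$ be the ring of integers of $\LL_P$. The normalized valuation at a place $Q$ of $\LL$ is $w_Q$, and $w_{\theta Q}\circ\theta=w_Q$. The rational number $w_Q(x)/r$ depends only on the place $P$ below $Q$. We denote it by $\rho_P$, and its denominator by $b_P$. The group of divisors of $\DD$, its different divisor and its genus $g$ are defined by
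$$\Div(\DD):=\bigoplus_P\bigoplus_{Q|P}\frac1{b_P}\ZZ\,Q,\qquad\Delta:=\sum_P\sum_{Q|P}\Big(1-\frac1{b_P}\Big)Q,\qquad2g-2:=\deg K_\LL+\deg\Delta,$$
where $K_\LL$ is a canonical divisor of $\LL$. For $A=\sum A_QQ\in\Div(\DD)$, the Riemann--Roch space is
$$\Lambda_\DD(A):=\Big\{\sum_{j=0}^{r-1}f_jT^j\in\DD\ \Big|\ w_Q(f_j)+j\rho_P+A_Q\ge0\quad\forall j,\ \forall P,\ \forall Q|P\Big\}.$$

Let $P_1,\dots,P_s$ be distinct rational places of $\KK$, with uniformizers $t_1,\dots,t_s$, such that $A_Q=0$ for all $Q|P_i$. They may be ramified in $\LL$. The definition of the code requires an element $u_i\in\LL_{P_i}^\times$ of norm $x$ over $\KK_{P_i}$, with $w_Q(u_i)=\rho_{P_i}$ for all $Q|P_i$. Then $T\mapsto u_i\theta$ defines an isomorphism of $\KK_{P_i}$-algebras
$$\varepsilon_i:\DD_{P_i}\xrightarrow{\ \sim\ }\End_{\KK_{P_i}}(\LL_{P_i}).$$
For $f\in\Lambda_\DD(A)$, the map $\varepsilon_i(f)$ preserves $\cO_{\LL,P_i}$. It therefore induces an endomorphism $\ev_i(f)$ of the $r$-dimensional space $V_i:=\cO_{\LL,P_i}/t_i\cO_{\LL,P_i}$. The code $\LAG_\DD(A,D)$ is the image of $\ev=(\ev_i)_i:\Lambda_\DD(A)\to\cH$.

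We assume from now on that the code is nonzero and that $d^*>0$, as otherwise there is nothing to prove. The minimum distance lies between $d^*$ and $sr$, so $0\le\deg A<sr$.

\subsection{Lattices and Euler characteristics}

A \emph{lattice} is a family $\cN=(\cN_P)_P$, where $\cN_P$ is a finitely generated $\cO_P$-submodule spanning $\DD_P$, equal to $\bigoplus_j\cO_{\LL,P}T^j$ for almost all $P$. Equivalently, it is a vector bundle with generic fibre $\DD$ on the regular projective curve attached to $\KK$. We have
$$H^0(\cN)=\{f\in\DD\mid f\in\cN_P\ \ \forall P\},\qquad\chi(\cN):=\dim H^0(\cN)-\dim H^1(\cN).$$
We use two standard facts.
\begin{enumerate}[(F1)]
\item If $\cN\subset\cN'$, then $\chi(\cN')-\chi(\cN)=\sum_P\dim(\cN'_P/\cN_P)$, and $H^1(\cN)=0$ implies $H^1(\cN')=0$. This is the long exact sequence of cohomology, the quotient being a torsion sheaf.
\item Let $E_0,\dots,E_{r-1}$ be divisors of $\LL$ with integer coefficients. The conditions $w_Q(f_j)\ge-(E_j)_Q$ on $\sum_jf_jT^j$ define a lattice. Its Euler characteristic is $\sum_j(\deg E_j-\frac12\deg K_\LL)$, and its $H^1$ vanishes if $\deg E_j>\deg K_\LL$ for all $j$. This is the Riemann--Roch theorem on $\LL$ \cite[Theorem~1.5.15]{Stichtenoth}, applied to each summand.
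\end{enumerate}

For a divisor $E$ with rational coefficients, $\lfloor E\rfloor$ and $\{E\}$ are its coefficientwise integer and fractional parts. We let $(x)$ be the principal divisor of $x$ in $\LL$, and we set $(\theta^jE)_Q:=E_{\theta^{-j}Q}$.

\begin{Definition}
For $E\in\Div(\DD)$, we let $\cL_E$ and $\cL'_E$ be the lattices attached by (F2) to the divisors
$$\big\lfloor E+\tfrac jr(x)\big\rfloor\qquad\text{and}\qquad\big\lfloor E-\theta^jE+\tfrac jr(x)\big\rfloor\qquad(0\le j<r)$$
respectively.
\end{Definition}

Thus $H^0(\cL_E)=\Lambda_\DD(E)$. The second lattice is needed because $\cL_E$ is in general not stable under left multiplication by $\cL_0$, unless $E$ is invariant under $\theta$.

\begin{Lemma}\label{lem:products}
At every place $P$, we have $(\cL_E)_P(\cL_0)_P\subset(\cL_E)_P$ and $(\cL'_E)_P(\cL_E)_P\subset(\cL_E)_P$.
\end{Lemma}
\begin{proof}
For $Q|P$, $u\in\LL_P$ and $j\geq0$, set $\omega_Q(uT^j):=w_Q(u)+j\rho_P$. This is compatible with the relation $T^r=x$. Since $uT^j\cdot vT^l=u\theta^j(v)T^{j+l}$, we have
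$$\omega_Q(uT^j\cdot vT^l)=\omega_Q(uT^j)+\omega_{\theta^{-j}Q}(vT^l).$$
For the first inclusion, the two terms on the right are at least $-E_Q$ and $0$. For the second one, they are at least $-E_Q+E_{\theta^{-j}Q}$ and $-E_{\theta^{-j}Q}$.
\end{proof}

The first two parts of the next lemma come from the Riemann--Roch theory of \cite{BC,BCD}. We include their short proofs.

\begin{Lemma}\label{lem:chi}
Let $E\in\Div(\DD)$.
\begin{enumerate}[(i)]
\item We have $\chi(\cL_E)=r(\deg E+1-g)$.
\item If $\deg E>2g-2$, then $H^1(\cL_E)=0$.
\item We have $\chi(\cL'_E)\ge r(1-g)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $Q|P$ and $0\le j<r$, the class of $E_Q+j\rho_P$ runs $r/b_P$ times through $\frac1{b_P}\ZZ/\ZZ$. Therefore
$$\sum_j\big\{E+\tfrac jr(x)\big\}=\tfrac r2\Delta\qquad\text{and}\qquad\big\{E+\tfrac jr(x)\big\}\le\Delta.$$
As $\deg(x)=0$, parts (i) and (ii) follow from (F2).

The divisors $E-\theta^jE+\frac jr(x)$ have degree zero. By (F2), part (iii) thus amounts to
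\begin{equation}\label{eq:frac}
\sum_j\deg\big\{E-\theta^jE+\tfrac jr(x)\big\}\le\tfrac r2\deg\Delta.
\end{equation}
Fix $P$ and $Q_0|P$, and define
$$\psi:\ZZ/r\ZZ\to\tfrac1{b_P}\ZZ/\ZZ,\qquad\psi(l):=l\rho_P-E_{\theta^{-l}Q_0}.$$
The coefficient of $E-\theta^jE+\frac jr(x)$ at $\theta^{-l}Q_0$ is congruent to $\psi(l+j)-\psi(l)$ modulo $\ZZ$. We have $\{z\}+\{-z\}=1$ for $z\notin\ZZ$. So the average of the fractional parts over all $(l,j)$ is half the proportion of pairs $(l,l')$ with $\psi(l)\ne\psi(l')$. Since $\psi$ takes at most $b_P$ values, the Cauchy--Schwarz inequality bounds this proportion by $1-1/b_P$. The places above $P$ have the same degree, and each of them occurs equally often as $\theta^{-l}Q_0$. Summing over $P$ gives \eqref{eq:frac}.
\end{proof}

\subsection{A locating system}

We choose an $\cO_{P_i}$-basis of $\cO_{\LL,P_i}$ and use $\varepsilon_i$ to identify $\DD_{P_i}$ with the algebra of $r\times r$ matrices over $\KK_{P_i}$. Let $\Gamma_i$ be the subring of matrices with entries in $\cO_{P_i}$, so that $\Gamma_i/t_i\Gamma_i=\End_\FF(V_i)$.

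The lattices $\cL_A$, $\cL_0$ and $\cL'_A$ have the same component at $P_i$. This component preserves $\cO_{\LL,P_i}$, so it is contained in $\Gamma_i$. The inclusion can be strict when $P_i$ is ramified. Replacing this component by $\Gamma_i$ for every $i$, we obtain three lattices, which we call $\cM$, $\cU$ and $\cU'$ respectively. Their Euler characteristics all increase by the same integer $\eta\ge0$. Lemma~\ref{lem:chi} gives
\begin{equation}\label{eq:chis}
\chi(\cU)=r(1-g)+\eta,\qquad\chi(\cM)=\chi(\cU)+r\deg A,\qquad\chi(\cU')\ge\chi(\cU),
\end{equation}
and Lemma~\ref{lem:products} gives
\begin{equation}\label{eq:modules}
\cM_P\,\cU_P\subset\cM_P\quad\text{and}\quad\cU'_P\,\cM_P\subset\cM_P\qquad\text{for all }P.
\end{equation}

\begin{Lemma}\label{lem:small}
We have $\chi(\cU)\le r$. In particular $0\le\eta\le rg$.
\end{Lemma}
\begin{proof}
Each $\cU_P$ is a ring, by Lemma~\ref{lem:products} with $E=0$. So $H^0(\cU)$ is a finite dimensional subalgebra of $\DD$, hence a division algebra. The space $V_1$ is a nonzero module over it, whence $\dim H^0(\cU)\le\dim V_1=r$.
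\end{proof}

\begin{Proposition}\label{prop:system}
For every integer $\ell$ with $|\ell|\le d^*$, the pair $(\Lambda_\DD(A),\ev)$ has a locating system of size at most $r(6sr+4g)$, with capacities
$$\delta\ge d^*+\ell\qquad\text{and}\qquad\delta'\ge d^*-\ell.$$
\end{Proposition}
\begin{proof}
\emph{Construction.} Let $k_0$ be the least multiple of $r$ with $k_0\ge d^*+2g$. We set $k:=k_0+\max(\ell,0)$ and $k':=k_0+\max(-\ell,0)$, so that $k-k'=\ell$. For an integer $n\geq0$, let $\gamma_n\in\Gamma_1$ be a diagonal matrix whose entries are powers of $t_1$, with exponents in $\{\lfloor n/r\rfloor,\lceil n/r\rceil\}$ adding up to $n$.

If $\cN$ is one of $\cM$, $\cU$ and $\cU'$, we let $\cN(n',n)$ be the lattice obtained by replacing the component $\Gamma_1$ by $\gamma_{n'}^{-1}\Gamma_1\gamma_n^{-1}$. It contains $\cN$, and (F1) gives
$$\chi(\cN(n',n))=\chi(\cN)+r(n+n').$$
We define
\begin{gather*}
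U:=H^0(\cU(0,k)),\qquad R:=H^0(\cM(0,k)),\\
U':=H^0(\cU'(k',0)),\qquad R':=H^0(\cM(k',0)),\qquad N:=H^0(\cM(k',k)).
\end{gather*}
For $i>1$, the maps $\alpha_i,\beta_i,\alpha'_i,\beta'_i$ are the reduction modulo $t_i\Gamma_i$. The maps $\alpha_1$ and $\beta_1$ send an element $z$ to $z\gamma_k\bmod t_1\Gamma_1$, while $\alpha'_1$ and $\beta'_1$ send it to $\gamma_{k'}z\bmod t_1\Gamma_1$.

We have $\Lambda_\DD(A)\subset H^0(\cM)$. The four inclusions of Definition~\ref{def:system} hold away from $P_1$ by \eqref{eq:modules}, and at $P_1$ because $\Gamma_1$ is a ring. The two identities hold because reduction modulo $t_i\Gamma_i$ is a ring homomorphism on $\Gamma_i$ extending $\ev_i$.

\medskip
\emph{Capacities.} The kernel of $\beta$ is $H^0(\cM^-)$, where $\cM^-$ is obtained from $\cM(0,k)$ by multiplying the component at $P_i$ by $t_i$ for every $i$. Let $\CoNr$ denote the conorm from $\KK$ to $\LL$. Since $\Gamma_1\gamma_k^{-1}\supset t_1^{-k_0/r}\Gamma_1$, the lattice $\cM^-$ contains $\cL_E$ for
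$$E:=A+\CoNr\big(\tfrac{k_0}{r}P_1-D\big),\qquad\deg E=k_0-d^*\ge2g.$$
Hence $H^1(\cM^-)=0$, by Lemma~\ref{lem:chi}(ii) and (F1). The same argument applies to $\beta'$, and we get
$$\dim\ker\beta=\chi(\cM)+rk-sr^2,\qquad\dim\ker\beta'=\chi(\cM)+rk'-sr^2.$$
On the other hand, $\dim U\ge\chi(\cU)+rk$ and $\dim U'\ge\chi(\cU')+rk'$. With \eqref{eq:chis}, this gives
$$\delta\ge sr-\deg A+k-k'=d^*+\ell,\qquad\delta'\ge sr-\deg A+k'-k=d^*-\ell.$$

\medskip
\emph{Size.} The lattice $\cM(k',k)$ contains $\cM^-$, so its $H^1$ vanishes. Using Lemma~\ref{lem:small} and $\deg A\geq0$, we find
$$\dim N=\chi(\cM)+r(k+k')\le r(\deg A+1+3d^*+4g+2r)\le r(6sr+4g).$$
The spaces $\Lambda_\DD(A)$, $R$ and $R'$ lie in $N$. Multiplication by a nonzero element of $\Lambda_\DD(A)$ embeds $U$ in $R$ and $U'$ in $R'$. Finally, $\dim\cH=sr^2$.
\end{proof}

\subsection{Decoding}

\begin{Theorem}\label{thm:main}
Let $f\in\Lambda_\DD(A)$ and $y=\ev(f)+e$. Assume that $e$ has $\tau$ errors with respect to a known pattern of $\kappa$ column erasures and $\kappa'$ row erasures, and that
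$$2\tau+\kappa+\kappa'<d^*.$$
After a precomputation depending only on the code and on $\kappa-\kappa'$, one can recover $f$ from $y$ deterministically with $\tilde O\big(r^4(sr+g)^4\big)$ operations in $\FF$. A Las Vegas algorithm does so with $\tilde O\big(r^3(sr+g)^3\big)$ operations on average.
\end{Theorem}
\begin{proof}
We precompute the locating system of Proposition~\ref{prop:system} for $\ell:=\kappa-\kappa'$. Then
$$2(\tau+\kappa)<d^*+\ell\le\delta\qquad\text{and}\qquad2(\tau+\kappa')<d^*-\ell\le\delta',$$
which is \eqref{eq:hyp}. Set $\nu:=\lceil r(6sr+4g)\rceil$. If $\FF$ has at least $4\nu$ elements, Theorem~\ref{thm:abstract} concludes the proof.

Otherwise $\FF=\FF_q$ is finite, and we extend scalars. Let $p$ be the least prime not dividing $r$, and let $n$ be the least power of $p$ with $n\ge\log_2(4\nu)$. As $p=O(\log2r)$, we have $n=O(\log^2\nu)$. The algebra $\KK':=\KK\otimes_\FF\FF_{q^n}$ is a field of degree $n$ over $\KK$. Hence $\DD':=\DD\otimes_\FF\FF_{q^n}$ is a central simple $\KK'$-algebra of dimension $r^2$. It is an algebra of $u\times u$ matrices over a division algebra, for some divisor $u$ of $r$. Its simple module has dimension $nr^2/u$ over $\KK$ and is a vector space over $\DD$, so $u$ divides $n$. Therefore $u=1$, and $\DD'$ has no zero divisors.

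Extension of scalars gives a locating system in $\DD'$ with the same size and capacities. It does not change $\tau$, $\kappa$ or $\kappa'$. So Theorem~\ref{thm:abstract} applies over $\FF_{q^n}$ and returns $f$. Each operation in $\FF_{q^n}$ costs $O(n^2)$ operations in $\FF$.
\end{proof}

\begin{Remark}
The precomputation reduces to classical tasks on $\LL$. Indeed, $t_i^\eta\Gamma_i\subset(\cL_0)_{P_i}$, and $\eta\le rg$ by Lemma~\ref{lem:small}. So each space of the locating system is cut out of a direct sum of $r$ Riemann--Roch spaces of $\LL$ by linear conditions on the expansions at the $P_i$. The divisors involved are those defining $\cL_A$, $\cL_0$ or $\cL'_A$, plus polynomially bounded multiples of the $\CoNr(P_i)$. Such spaces can be computed as in \cite{Hess}.
\end{Remark}

\section{Beyond half the designed distance}\label{sec:beyond}

In this section, $\FF=\FF_q$ is a finite field.

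\subsection{List decoding by guessing erasures}

\begin{Proposition}\label{prop:guess}
Let $\tau$ be an integer with $d^*/2\le\tau<d^*$, and set $\kappa:=\lfloor2\tau-d^*\rfloor+1$. The codewords of $\LAG_\DD(A,D)$ at distance at most $\tau$ from a given word can be listed with at most $(sq^r)^\kappa$ calls to the algorithm of Theorem~\ref{thm:main}.
\end{Proposition}
\begin{proof}
We run the algorithm on all patterns with $\kappa$ column erasures and no row erasures, and we keep the outputs at distance at most $\tau$. Such a pattern is cut out by $\kappa$ hyperplanes of the spaces $V_i$, so there are at most $(sq^r)^\kappa$ of them.

Note that $\kappa\le\tau$. Let $e$ have weight at most $\tau$. If its weight is at least $\kappa$, choose a pattern with $W_i\supset\ker e_i$ for all $i$. Otherwise, choose one with $W_i\subset\ker e_i$ for all $i$. In both cases $e$ has at most $\tau-\kappa$ errors, and $2(\tau-\kappa)+\kappa<d^*$. So the corresponding codeword is found.
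\end{proof}

\subsection{Large lists in linearized Reed--Solomon codes}

Let $\EE:=\FF_{q^r}$ and let $\theta$ generate $\operatorname{Gal}(\EE/\FF_q)$. We take $\KK=\FF_q(x)$ and $\LL=\EE(x)$, so that $\DD$ contains the Ore ring $\EE[T;\theta]$, with $x=T^r$. Let $a_1,\dots,a_s\in\FF_q^\times$ be distinct, and let $v_i\in\EE$ have norm $a_i$ over $\FF_q$. Evaluation at the place $x=a_i$ is the ring homomorphism
$$\ev_i:\EE[T;\theta]\to\End_{\FF_q}(\EE),\qquad T\mapsto v_i\theta.$$
For $0\le m<s$, we let $\LRS_m$ be the image under $\ev$ of the Ore polynomials of degree at most $mr$. This linearized Reed--Solomon code is the LAG code attached to $m$ times the place at infinity of $\LL$. The map $\ev$ is injective on these polynomials, and the minimum distance is $d^*=r(s-m)$ \cite{MP,BC}.

We assume that $r$ is even. We set $\FF':=\FF_{q^{r/2}}$ and $X:=T^{r/2}$, and we write $c\mapsto\bar c$ for the conjugation of $\EE/\FF'$. Then $X^2=x$ and $Xc=\bar cX$. The ring $\EE[X]$ contains $\FF'[x]$ in its centre, and $\ev_i$ maps it to $\End_{\FF'}(\EE)$, an algebra of $2\times2$ matrices over $\FF'$. A singular element of this algebra has rank at most $r/2$ over $\FF_q$.

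The next lemma says that all the elements of a given norm in a quadratic subring are close to one word.

\begin{Lemma}\label{lem:norm}
Let $h\in\EE[X]$ satisfy $h^2-th+n=0$, with $t\in\FF'$ and $n\in\FF'[x]$. Assume that no $\ev_i(h)$ lies in $\FF'$. For $\lambda,\mu\in\FF'[x]$, let
$$\operatorname{Nr}(\lambda+\mu h):=\lambda^2+t\lambda\mu+n\mu^2$$
be the norm of the quadratic $\FF'[x]$-algebra $\FF'[x][h]$. Let $I\subset[s]$ and $\varphi:=\prod_{i\in I}(x-a_i)$. Then there is a word $y$, with $y_i=0$ for $i\in I$, such that
$$\rank_{\FF_q}\big(\ev_i(f)-y_i\big)\le r/2$$
for all $i\in[s]$ and all $f\in\FF'[x][h]$ with $\operatorname{Nr}(f)=\varphi^2$.
\end{Lemma}
\begin{proof}
Since $\ev_i(h)$ is not scalar, $\EE$ has an $\FF'$-basis of the form $(z,\ev_i(h)z)$. We let $y_i$ be the endomorphism with matrix $\varphi(a_i)\left(\begin{smallmatrix}1&t\\0&-1\end{smallmatrix}\right)$ in this basis. For $f=\lambda+\mu h$, the matrix of $\ev_i(f)-y_i$ is the value at $x=a_i$ of
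$$\begin{pmatrix}\lambda-\varphi&-n\mu-t\varphi\\ \mu&\lambda+t\mu+\varphi\end{pmatrix}.$$
Its determinant is $\operatorname{Nr}(f)-\varphi^2=0$.
\end{proof}

\begin{Theorem}\label{thm:lists}
Let $r$ be even, let $0\le m<s$, and set $m':=\min(m,\lceil s/2\rceil)$.
\begin{enumerate}[(i)]
\item Some ball of radius $d^*/2$ contains at least $q^{r/2}+1$ codewords of $\LRS_m$.
\item For $0\le j\le m'$, some ball of radius $d^*/2+jr/2$ contains at least $2^j\binom{m'}j$ codewords of $\LRS_m$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We fix $c\in\EE\setminus\FF'$, and we set $t:=c+\bar c$ and $p(Z):=Z^2-tZ+c\bar c$.

(i) We apply Lemma~\ref{lem:norm} with $h=c$ and any set $I$ of cardinality $m$. There are $q^{r/2}+1$ elements $\xi\in\EE$ with $\xi\bar\xi=1$. Each polynomial $f=\xi\varphi$ has degree $mr$ in $T$ and norm $\varphi^2$, and $\ev_i(f)=0=y_i$ for $i\in I$. So $\ev(f)$ is at distance at most $(s-m)r/2=d^*/2$ from $y$.

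(ii) Let $\Sigma$ be the set of values $p(z)$, for $z\in\FF'$ with $z\ne t-z$. At most one $z\in\FF'$ is excluded, since $t\neq0$ in characteristic $2$. As $p$ is irreducible over $\FF'$, the set $\Sigma$ consists of at least half of the elements of $(\FF')^\times$. Averaging over $\omega\in(\FF')^\times$, we find an $\omega$ such that $\omega a_i\in\Sigma$ for at least $\lceil s/2\rceil$ indices $i$. Let $I'$ consist of $m'$ of these indices, and let $I\supset I'$ have cardinality $m$. For $i\in I'$, let $z_i^+\neq z_i^-$ be the two roots of $p(Z)-\omega a_i$ in $\FF'$. These $2m'$ roots are distinct, because the $a_i$ are.

Choose $u\in\EE$ with $u\bar u=\omega$, and set $h:=c+uX$. We have
$$h(t-h)=(c+uX)(\bar c-uX)=c\bar c-\omega x.$$
Moreover $\ev_i(h)\notin\FF'$, because the identity and the conjugation are linearly independent over $\EE$. So Lemma~\ref{lem:norm} applies to $h$ and $I$, with $n=c\bar c-\omega x$, and provides a word $y$. The relation $p(h)=\omega x$ shows that $\FF'[x][h]$ is the polynomial ring $\FF'[h]$. For $i\in I'$, we have
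$$x-a_i=\omega^{-1}(h-z_i^+)(h-z_i^-)\qquad\text{and}\qquad\operatorname{Nr}(h-z_i^\pm)=p(z_i^\pm)-\omega x=-\omega(x-a_i).$$
For every subset $I''\subset I'$ of cardinality $j$ and every choice of signs $(\epsilon_i)_{i\in I''}$, consider
$$f:=\prod_{i\in I\setminus I''}(x-a_i)\cdot\prod_{i\in I''}\omega^{-1}\big(h-z_i^{\epsilon_i}\big)^2.$$
These $2^j\binom{m'}j$ polynomials are distinct, by unique factorization in $\FF'[h]$. Each of them has degree $mr$ in $T$ and norm $\varphi^2$, and satisfies $\ev_i(f)=0=y_i$ for $i\in I\setminus I''$. So $\ev(f)$ is at distance at most $(s-m+j)r/2=d^*/2+jr/2$ from $y$.
\end{proof}

Taking $j$ proportional to $s$ gives lists of exponential size at every relative radius beyond half the distance, for codes of constant rate. For small $j$, the theorem shows that guessing erasures is essentially all that one can do.

\begin{Corollary}\label{cor:dichotomy}
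Fix an even integer $r$. Consider a sequence of codes $\LRS_m$ with $s\to\infty$ and $q=s^{O(1)}$, such that $m/s$ tends to a limit in $(0,1)$. Let $J=J(s)$ be a nonnegative integer. If $J$ is bounded, these codes can be list decoded at radius $d^*/2+J$ in time polynomial in $s$. If $J$ is unbounded, the maximal list size at this radius is not bounded by any polynomial in $s$.
\end{Corollary}
\begin{proof}
The first assertion is Proposition~\ref{prop:guess}, with $\kappa=2J+1$. For the second one, apply Theorem~\ref{thm:lists}(ii) with $j:=\min\big(\lfloor2J/r\rfloor,\lfloor\sqrt{m'}\rfloor\big)$. The list has size at least $\binom{m'}j\ge(m')^{j/2}$, where $m'$ grows linearly with $s$ and $j$ is unbounded.
\end{proof}

\end{document}
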